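\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remi}{Reminder}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cu}{cu}

\title{Surgery untying of coloured knots without a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for every odd $p\geq 3$, the $p$--coloured knots fall into exactly $p$ classes under $\pm1$--framed surgery along unknots in the kernel of the colouring, and that connect-sums of a coloured left-hand $(p,2)$--torus knot represent these classes. The theorem is due to Moskovich for $p=3,5$ and to Kricker and Moskovich in general. The proof compares two Seifert surfaces by unknotting one curve on each.
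\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $p\geq3$, and let $D_{2p}=\langle t,s\mid t^2=s^p=1,\ tst=s^{-1}\rangle$. The powers of $s$ are called \emph{rotations} and the other elements \emph{reflections}. A \emph{$p$--coloured knot} $(K,\rho)$ is an oriented knot $K\subset S^3$ with a surjection $\rho\colon\pi_1(S^3-K)\to D_{2p}$; see Fox \cite{Fox}. Conjugate colourings are identified, since one is carried to the other by an isotopy which drags the base point around a loop. For example, the $(p,2)$--torus knot is coloured by labelling the arcs of its usual diagram $t,ts,\ldots,ts^{p-1}$ in cyclic order.

If $c\subset S^3-K$ is an unknot with $\rho(c)=1$, then $\pm1$--framed surgery along $c$ produces another $p$--coloured knot in $S^3$. Coloured knots related by isotopies and such surgeries are called \emph{equivalent}. The purpose of this paper is to give a simple proof of their classification.

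\begin{thm}\label{T:main}
Let $p\geq 3$ be odd, and let $T$ be the left-hand $(p,2)$--torus knot with any fixed $p$--colouring. Every $p$--coloured knot is equivalent to exactly one of the connect-sums $T^{\#n}$, $n=1,\ldots,p$. In particular the number of equivalence classes is $p$.
\end{thm}

The invariant which separates these knots ignores the orientation of $K$, so the theorem holds for unoriented knots as well.

Moskovich \cite{Mos06} proved Theorem~\ref{T:main} for $p=3$ and $p=5$ by separate calculations with diagrams, and conjectured it for odd primes. Litherland and Wallace \cite{LW} bounded the number of classes by $2p$, using bordism groups and Kirby's theorem. Kricker and Moskovich \cite[Section~4]{KM} then settled the case of all odd $p$, and theirs is the simplest earlier proof known to us. They realize operations on a Seifert matrix and a colouring vector by band slides and surgeries, until the knot becomes one of $p$ pretzel knots of genus one. Moskovich \cite{Mos11} extended this to other metabelian groups by way of $S$--equivalence and the triple linking of bands.

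We do not reduce the knot to any standard form. The colouring is recorded by one curve $\gamma$ on a Seifert surface. Once $\gamma$ has been unknotted, the rest of the surface lies in a solid torus, where only the winding numbers of its bands matter. This shows directly that two surfaces of equal genus bound equivalent knots if their curves $\gamma$ have the same framing modulo $p^2$. The framing is always a multiple of $p$, so the pigeonhole principle leaves at most $p$ classes. No band-sliding algorithm, reduction of genus, analysis of genus one knots or $S$--equivalence is needed, and the torus knots never have to be manipulated.

The curve $\gamma$ is introduced in Section~\ref{S:moves}, the upper bound is proved in Section~\ref{S:upper}, and the lower bound in Section~\ref{S:lower}. No result of the four papers above is assumed, but several ideas are borrowed. The curve $\gamma$ is the characteristic knot of Cappell and Shaneson \cite{CS}. The surgeries which cross bands and alter their linking numbers are those of \cite{Mos06,KM}, and the plan of concentrating the colouring on a single band and correcting its linking numbers follows \cite{KM}. A comparison theorem whose hypothesis involves the whole Seifert matrix appears in \cite{Mos11}. The lower bound is Moskovich's \cite[Section~6]{Mos06}, with invariance seen through bordism as in \cite{LW}. What we add is the direct comparison in Proposition~\ref{P:compare} and the count which follows it. The framing of $\gamma$ modulo $p^2$ has also appeared recently in work of Kjuchukova and Orr \cite{KO}, as the obstruction to extending $\rho$ over a surface exterior in the $4$--ball.

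\section{Twists and characteristic knots}\label{S:moves}

Surgery with framing $\pm1$ along an unknot $c$ amounts to a \emph{twist}: cut the exterior of $c$ along a spanning disc, turn one side through a full rotation, and reglue (see Rolfsen \cite[Chapter~9]{Rol}). Writing a prime for the image under this homeomorphism, we have
\begin{equation}\label{E:twist}
\lk(x',y')=\lk(x,y)+\varepsilon\lk(c,x)\lk(c,y)
\end{equation}
for disjoint closed curves $x,y$ in the exterior of $c$, where the sign $\varepsilon=\pm1$ is ours to choose. If $\rho(c)=1$ then $\rho$ is trivial on the torus surrounding $c$, and the colouring of $K'$ is given by $\rho'(x')=\rho(x)$. The opposite twist recovers $(K,\rho)$.

\begin{notation}
Seifert surfaces are connected and oriented. For a closed curve $x$ on a Seifert surface $F$, let $x^+$ and $x^-$ be its two normal push-offs. The intersection form of $F$ is signed so that $x\cdot y=\lk(x^+,y)-\lk(x^-,y)$.
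\end{notation}

\begin{defn}
A \emph{characteristic knot} for $(K,\rho)$ on a Seifert surface $F$ of $K$ is an oriented non-separating simple closed curve $\gamma\subset F$ such that, for some representative $\rho$ of the colouring,
\[
\rho(x)=s^{\lk(x,\gamma)}\qquad\text{for all }x\in\pi_1(S^3-F).
\]
Its \emph{framing} is the integer $\lk(\gamma^+,\gamma)$.
\end{defn}

To find one we use a classical fact about surfaces (see Meyerson \cite{Mey}), with a well-known proof.

\begin{remi}
Every primitive class in $H_1(F)$ is represented by a non-separating simple closed curve.
\end{remi}

\begin{proof}
Represent the class by disjoint oriented simple closed curves, as few as possible. None is null-homologous, or we could delete it. As $\partial F$ is a single null-homologous circle, none separates. No complementary region lies to the left of two of the curves, or to the right of two, or we could band them together. So each region lies to the left of one curve and to the right of one, and these are homologous. Since $F$ is connected, all the curves are homologous, and by primitivity there is only one.
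\end{proof}

\begin{lem}\label{L:char}
Let $F$ be any Seifert surface of a $p$--coloured knot $(K,\rho)$.
\begin{enumerate}
\item There is a characteristic knot $\gamma$ on $F$.
\item The pair $(F,\gamma)$ determines the colouring.
\item Every closed curve $x$ on $F$ satisfies $2\lk(x^+,\gamma)\equiv x\cdot\gamma\pmod p$. In particular, $p$ divides the framing of $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
The composite of $\rho$ with $D_{2p}\to D_{2p}/\langle s\rangle=\Z/2$ is onto, so it is the linking number with $K$ modulo $2$. Thus a loop maps to a reflection exactly when it crosses $F$ an odd number of times. By van Kampen's theorem, the knot group is generated by $\pi_1(S^3-F)$ and a meridian $m$ which crosses $F$ once.

(1) The image of $\pi_1(S^3-F)$ is a group of rotations which, with one reflection, generates $D_{2p}$. It is therefore all of $\langle s\rangle$. By Alexander duality the linking pairing $H_1(S^3-F)\times H_1(F)\to\Z$ is perfect, so $\rho(x)=s^{\lk(x,v)}$ on $\pi_1(S^3-F)$ for some non-zero $v\in H_1(F)$. Choose a basis $e_1,\ldots,e_{2g}$ of $H_1(F)$ with $v=de_1$. Surjectivity makes $d$ prime to $p$. Hence $de_1+pe_2$ is primitive, and we let $\gamma$ represent it.

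(2) As $p$ is odd, conjugation by a suitable rotation makes $\rho(m)=t$. This does not change $\rho$ on $\pi_1(S^3-F)$, where it is prescribed by $\gamma$.

(3) The annulus between $x^+$ and $x^-$ misses $K$. It shows that these loops, based by paths in $S^3-F$, are conjugate by a loop which crosses $F$ once. Conjugation by a reflection inverts rotations, so $\lk(x^+,\gamma)+\lk(x^-,\gamma)\equiv0\pmod p$. Adding $\lk(x^+,\gamma)-\lk(x^-,\gamma)=x\cdot\gamma$ gives the congruence. For the last assertion take $x=\gamma$.
\end{proof}

Call a twist along an unknot $c\subset S^3-F$ \emph{admissible} if $p$ divides $\lk(c,\gamma)$.

\begin{lem}\label{L:adm}
An admissible twist takes $(K,\rho)$ to an equivalent coloured knot, for which $\gamma'\subset F'$ is a characteristic knot.
\end{lem}

\begin{proof}
We have $\rho(c)=s^{\lk(c,\gamma)}=1$. Every element of $\pi_1(S^3-F')$ is represented by a loop $x'$ which misses the surgery torus, and \eqref{E:twist} gives
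\[
\rho'(x')=\rho(x)=s^{\lk(x,\gamma)}=s^{\lk(x',\gamma')}.\qedhere
\]
\end{proof}

\section{Comparing two $p$--coloured knots}\label{S:upper}

This section shows that there are at most $p$ equivalence classes.

\begin{prop}\label{P:compare}
Suppose that two $p$--coloured knots have Seifert surfaces of the same genus, carrying characteristic knots whose framings are congruent modulo $p^2$. Then they are equivalent.
\end{prop}

\begin{proof}
Let $g$ be the genus. Build an oriented surface $F$ from an annulus $A$ with core $\gamma$ by attaching one band between the two circles of $\partial A$ and $g-1$ interlocking pairs of bands. Closing up the cores of the bands in $A$ gives loops $x_1,\ldots,x_{2g-1}$, which together with $\gamma$ form a basis of $H_1(F)$. By the classification of surfaces, the two Seifert surfaces with their characteristic knots are the images of $(F,\gamma)$ under orientation-preserving embeddings $f_0$ and $f_1$. We take the annulus and the bands to be narrow. Put
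\[
\lambda_j(x)=\lk\bigl(f_j(x)^+,f_j(\gamma)\bigr),\qquad x\in H_1(F),\quad j=0,1.
\]
Then $\lambda_0\equiv\lambda_1\pmod p$ by Lemma~\ref{L:char}(3), and $\lambda_0(\gamma)\equiv\lambda_1(\gamma)\pmod{p^2}$ by hypothesis. By Lemmas~\ref{L:adm} and~\ref{L:char}(2), it suffices to make $f_0$ and $f_1$ coincide by applying admissible twists and isotopies to each.

\medskip
\emph{Step 1: Make $\lambda_0=\lambda_1$.}
The complement of $f_0(F)$ contains an unknot having any prescribed linking numbers with the basis curves. Indeed, Alexander duality provides such a knot, and changing some of its self-crossings unknots it without affecting these numbers.

Choose an unknot which links $f_0(\gamma)$ exactly $p$ times and links each $f_0(x_i)$ exactly $(\lambda_1(x_i)-\lambda_0(x_i))/p$ times, and twist $f_0$ along it with $\varepsilon=1$. By \eqref{E:twist}, this makes $\lambda_0(x_i)=\lambda_1(x_i)$ for all $i$ and adds $p^2$ to $\lambda_0(\gamma)$. A twist along an unknot having linking number $p$ with $f_0(\gamma)$ and $0$ with every $f_0(x_i)$ changes $\lambda_0(\gamma)$ by $\pm p^2$ and preserves every $\lambda_0(x_i)$. Finitely many of these make $\lambda_0(\gamma)=\lambda_1(\gamma)$ too.

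\medskip
\emph{Step 2: Unknot $\gamma$.}
Each $f_j(\gamma)$ can be unknotted by changing crossings of the annulus with itself in a diagram of $f_j(F)$. Realize each change by a twist along a small circle through which the two strands of the annulus pass in opposite directions. This circle has linking number zero with $f_j(\gamma)$, so the twist is admissible, and by \eqref{E:twist} it preserves $\lambda_j$.

Now $f_0(\gamma)$ and $f_1(\gamma)$ are oriented unknots with equal framings. After an isotopy, $f_0$ and $f_1$ agree near $A$, and both surfaces meet a tubular neighbourhood of the common unknot exactly in the image of $A$. Their bands lie in the complementary solid torus $V$ and have the same feet on $\partial V$.

\medskip
\emph{Step 3: Match the bands.}
Go along the core of the $i$th band of $f_0$ and return along that of $f_1$. This loop in $V$ links the common unknot $\lambda_0(x_i)-\lambda_1(x_i)=0$ times. Since this linking number is an isomorphism $\pi_1(V)\to\Z$, the two cores are homotopic in $V$ relative to their ends. By general position, the cores of $f_0$ can therefore be moved onto those of $f_1$ by isotopies and crossing changes in the interior of $V$.

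Carry the bands along, realizing each crossing change by a twist along a small circle around the two pieces of band concerned. When the cores coincide, corresponding bands differ by a whole number of full twists, because they agree at their feet. Remove the difference by twisting along small circles around single bands. All the circles in this step bound discs in $V$, so the twists are admissible and leave the annulus in place. Now $f_0=f_1$.
\end{proof}

\begin{cor}\label{C:upper}
Among any $p+1$ knots with $p$--colourings, two are equivalent.
\end{cor}

\begin{proof}
By adding trivial handles, choose Seifert surfaces for the knots which all have the same genus. By Lemma~\ref{L:char}, each carries a characteristic knot whose framing is a multiple of $p$. Two of these $p+1$ framings agree modulo $p^2$, and Proposition~\ref{P:compare} applies.
\end{proof}

\section{Separating the connect-sums}\label{S:lower}

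This section shows that $T,T^{\#2},\ldots,T^{\#p}$ are pairwise inequivalent, using Moskovich's coloured untying invariant, and completes the proof.

Let $\Sigma$ be the double cover of $S^3$ branched over $K$, with the lifted orientation. The double cover of $S^3-K$ has fundamental group $\rho^{-1}\langle s\rangle$, and $\pi_1(\Sigma)$ is the quotient of this group by the squares of the meridians. These squares lie in $\ker\rho$. So $\rho$ induces a surjection $H_1(\Sigma)\to\langle s\rangle=\Z/p$, which we regard as a class $a\in H^1(\Sigma;\Z/p)$. Let $\beta$ be the Bockstein homomorphism of $0\to\Z/p\to\Z/p^2\to\Z/p\to0$, and set
\[
\cu(K,\rho)=\langle a\smile\beta a,[\Sigma]\rangle\in\Z/p.
\]
Conjugating $\rho$ replaces $a$ by $\pm a$, so this is well defined.

\begin{lem}\label{L:inv}
Equivalent $p$--coloured knots have the same value of $\cu$.
\end{lem}

\begin{proof}
Let $(K',\rho')$ be obtained by surgery along $c$, and let $(\Sigma',a')$ be the corresponding pair. Since $\rho(c)=1$, the framed curve $c$ lifts to two framed curves in $\Sigma$ on which $a$ vanishes, and surgery along them gives $\Sigma'$. Attach $2$--handles to $\Sigma\times[0,1]$ along these curves to obtain an oriented cobordism $W$ from $\Sigma$ to $\Sigma'$. The class $a$ extends to $\tilde a\in H^1(W;\Z/p)$, because it vanishes on the attaching circles. The restriction of $\tilde a$ to $\Sigma'$ is $a'$, because the two agree on loops outside the surgery tori. Finally $[\Sigma]=[\Sigma']$ in $H_3(W)$, so $\tilde a\smile\beta\tilde a$ takes the same value on both.
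\end{proof}

A connect-sum of coloured knots is coloured by conjugating the two colourings until they agree on the meridian where the sum is formed. The next lemma holds however these choices are made.

\begin{lem}\label{L:torus}
We have $\cu(T^{\#n})=n\cu(T)$, and $\cu(T)$ is a unit in $\Z/p$.
\end{lem}

\begin{proof}
The branched double cover of a connect-sum is $\Sigma_1\#\Sigma_2$. Its class $a$ is the pull-back of $(\pm a_1,\pm a_2)$ under the pinch map $\Sigma_1\#\Sigma_2\to\Sigma_1\vee\Sigma_2$, which takes the fundamental class to $[\Sigma_1]+[\Sigma_2]$. Thus $\cu$ is additive.

For $T$, the cover $\Sigma$ is a lens space with $H_1(\Sigma)\cong\Z/p$, so $a\colon H_1(\Sigma)\to\Z/p$ is an isomorphism. Every homomorphism $\Z/p\to\Z/p^2$ vanishes modulo $p$, so $\beta$ is injective on $H^1(\Sigma;\Z/p)$. Hence $\beta a$ has order $p$, and its Poincar\'e dual generates $H_1(\Sigma;\Z/p)$. The value of $a$ on this generator is $\cu(T)$, which is therefore a unit.
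\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:inv} and~\ref{L:torus}, no two of $T,T^{\#2},\ldots,T^{\#p}$ are equivalent. Add any $p$--coloured knot $(K,\rho)$ to this list. By Corollary~\ref{C:upper} two members of the longer list are equivalent, so $(K,\rho)$ is equivalent to exactly one $T^{\#n}$ with $1\leq n\leq p$.
\end{proof}

The proof also shows that $\cu$ is a complete invariant, and that $n$ is determined by $n\equiv\cu(K,\rho)\cu(T)^{-1}\pmod p$.

\end{document}
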